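\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\title{Products of Families without Multicolor Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,k)$ be the largest product of the sizes of $k$ families of subsets of $[n]$ from which one cannot pick a sunflower with one set in each family. Mubayi and Wang conjectured that $P(n,k)=(1/8+o(1))2^{kn}$ for every fixed $k\ge3$, and proved this for $k=3$. We prove the conjecture for $k=4$, and in both cases we find the exact value and the extremal families: for large $n$,
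$$P(n,3)=(2^{n-1}+2)^2(2^{n-1}+n+1)$$
and
$$P(n,4)=2^n(2^{n-1}+n+1)^2\left(2^{n-1}+\binom n2+2\right).$$
For $k\ge5$ the conjecture remains open, but we show that $P(n,k)<0.15\cdot2^{kn}$ for every fixed $k$ and large $n$. The previous constant was $(1-1/k)^k>0.32$.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $2^{[n]}$ be its power set. The \emph{density} of $\A\subset2^{[n]}$ is $\mu(\A)=|\A|/2^n$, and $\Ex f$ is the average of a function $f$ on $2^{[n]}$. Sets $A_1,\ldots,A_k$ form a \emph{sunflower} with \emph{core} $C$ if $A_i\cap A_j=C$ whenever $i\ne j$ and none of the \emph{petals} $A_i\setminus C$ is empty.

Erd\H{o}s and Rado~\cite{ER} showed in 1960 that every large enough uniform family contains a sunflower with $k$ petals. In 1978, Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that a family in $2^{[n]}$ without one has at most $c_k^n$ members, for some $c_k<2$. For $k=3$ this follows from the solution of the cap set problem~\cite{CLP,EG}, see~\cite{ASU,NS}. A recent preprint of Buci\'c, He and Lee~\cite{BHL} proves it for all $k$.

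Many extremal problems have versions for several families, in which a forbidden configuration takes one member from each; see for instance Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV}. Mubayi and Wang~\cite{MW1,MW2} introduced this version of the sunflower problem.

\begin{definition}
A \emph{multicolor sunflower} in $\A_1,\ldots,\A_k\subset2^{[n]}$ is a sunflower $A_1,\ldots,A_k$ with $A_j\in\A_j$ for every $j$. The families are \emph{sunflower-free} if there is none. We write $P(n,k)$ for the maximum of $\prod_j|\A_j|$ over all sunflower-free $\A_1,\ldots,\A_k\subset 2^{[n]}$.
\end{definition}

In contrast with the case of one family, all the $\A_j$ can have positive density. The families
$$\E_1=\E_2=\{S:1\in S\},\qquad \E_3=\{S:1\notin S\},\qquad \E_4=\cdots=\E_k=2^{[n]}$$
are sunflower-free, and they suggest the following.

\begin{conjecture}[Mubayi, Wang~\cite{MW1,MW2}]\label{conj}
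If $k\ge3$ is fixed and $n\to\infty$, then $P(n,k)=(1/8+o(1))2^{kn}$.
\end{conjecture}

Mubayi and Wang determined the maximum of $\sum_j|\A_j|$ and deduced that
\begin{equation}\label{old}
P(n,k)\le\big((1-1/k)^k+o(1)\big)2^{kn}.
\end{equation}
For $k=3$ they lowered the constant to $0.13075$ in~\cite{MW1}, and to the conjectured $1/8$ in the journal version~\cite{MW2}. For $k\ge4$ we know of no earlier bound better than~(\ref{old}), whose constant lies between $0.316$ and $1/e$.

\section{Main Results}

The construction above can be enlarged a little. For $n\ge k$, put $\mathcal L=\{S\subset[n]:|S|\ge n-k+2\}$ and
$$\E_1^*=\E_2^*=\E_1\cup\mathcal L\cup\{\emptyset\},\qquad \E_3^*=\E_3\cup\mathcal L\cup\{\{1\}\},\qquad \E_4^*=\cdots=\E_k^*=2^{[n]}.$$
These families are still sunflower-free. Indeed, neither $\emptyset$ nor a member of $\mathcal L$ belongs to a sunflower with $k$ petals. So in a multicolor sunflower we would have $1\in A_1\cap A_2$, and then $A_3$ would properly contain $\{1\}$, which is impossible. The sizes are
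$$|\E_1^*|=2^{n-1}+1+\sum_{s=0}^{k-3}\binom{n-1}s,\qquad |\E_3^*|=2^{n-1}+1+\sum_{s=0}^{k-2}\binom{n-1}s.$$
Our first theorem proves Conjecture~\ref{conj} for $k=4$ and removes the error term for $k=3,4$.

\begin{theorem}\label{exact}
For all sufficiently large $n$,
\begin{align*}
P(n,3)&=(2^{n-1}+2)^2(2^{n-1}+n+1),\\
P(n,4)&=2^n(2^{n-1}+n+1)^2\left(2^{n-1}+\binom n2+2\right).
\end{align*}
In both cases $\E_1^*,\ldots,\E_k^*$ are the only extremal families, up to relabeling the families and the points.
\end{theorem}

We have not been able to settle the conjecture for $k\ge5$. Our second theorem shows that it holds up to a factor smaller than $6/5$, whatever $k$ is.

\begin{theorem}\label{general}
For every fixed $k\ge3$,
$$P(n,k)\le\big(e^{-1.9}+o(1)\big)2^{kn},\qquad\hbox{where } e^{-1.9}=0.1495\ldots$$
\end{theorem}

Both proofs start from a reduction that allows petals to be empty. We give it first, and then prove the two theorems in turn.

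\subsection{Empty petals}

Call $A_1,\ldots,A_k$ a \emph{loose sunflower} if every point lies in none, exactly one, or all of these sets. Thus petals may be empty and sets may be repeated. Call $\A_1,\ldots,\A_k$ \emph{strongly free} if there is no loose sunflower with $A_j\in\A_j$ for every $j$.

\begin{lemma}\label{reduce}
Let $n\ge k\ge3$, and let $\A_1,\ldots,\A_k\subset2^{[n]}$ be sunflower-free. Then there are strongly free families $\mathcal B_1,\ldots,\mathcal B_k$ on $n-k$ points with $|\mu(\mathcal B_j)-\mu(\A_j)|=O_k(n^{-1/2})$ for all $j$.
\end{lemma}

\begin{proof}
Take $m=\lfloor n/k\rfloor$ disjoint $k$-sets $T_1,\ldots,T_m\subset[n]$. Let $f_j$ be the indicator of $\A_j$, and let $f_{j,t}$ be the conditional expectation of $f_j(S)-\mu(\A_j)$ given $S\cap T_t$. For fixed $j$, the $f_{j,t}$ are projections of $f_j$ onto mutually orthogonal subspaces, so $\sum_t\Ex f_{j,t}^2\le1$. Hence some $t$ satisfies $\sum_j\Ex f_{j,t}^2\le k/m$, and then $|f_{j,t}|\le(k2^k/m)^{1/2}$ everywhere. Write $T_t=\{x_1,\ldots,x_k\}$ and let
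$$\mathcal B_j=\{S\subset[n]\setminus T_t:S\cup\{x_j\}\in\A_j\}.$$
These families have the required densities. A loose sunflower in them would become a multicolor sunflower in the $\A_j$ on adding $x_j$ to the $j$th set.
\end{proof}

For $\A\subset2^{[n]}$ we denote its two \emph{sections} by
$$\A^0=\{S\subset[n-1]:S\in\A\},\qquad \A^1=\{S\subset[n-1]:S\cup\{n\}\in\A\}.$$
Their densities are taken in $2^{[n-1]}$, so they average to $\mu(\A)$.

\subsection{Three and four families}

The key to four families is to split them into two pairs. The proof is an induction on sections, in the manner of Kleitman~\cite{Kl} and Ahlswede and Daykin~\cite{AD}.

\begin{lemma}\label{pairs}
If $\mu(\A_1)+\mu(\A_2)>1$ and $\mu(\A_3)+\mu(\A_4)>1$, then $\A_1,\ldots,\A_4$ are not strongly free.
\end{lemma}

\begin{proof}
If $n=0$, all four families equal $\{\emptyset\}$ and we are done. Let $n\ge1$ and write $a_j^i=\mu(\A_j^i)$. If $a_1^1+a_2^1>1$ and $a_3^1+a_4^1>1$, apply induction to $\A_1^1,\ldots,\A_4^1$ and add $n$ to all four sets.

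Otherwise we may assume that $a_3^1+a_4^1\le1$, which forces $a_3^0+a_4^0>1$. Since $(a_1^1+a_2^0)+(a_1^0+a_2^1)>2$, we may also assume that $a_1^1+a_2^0>1$. Apply induction to $\A_1^1,\A_2^0,\A_3^0,\A_4^0$ and add $n$ to the first set only.
\end{proof}

\begin{corollary}\label{four}
Consider a sequence of sunflower-free quadruples with $n\to\infty$, whose densities tend to $a_1,\ldots,a_4$. However the $a_j$ are split into two pairs, one of the pairs has sum at most $1$. Consequently $a_1a_2a_3a_4\le1/8$, with equality only if the $a_j$ are $\frac12,\frac12,\frac12,1$ in some order.
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas~\ref{reduce} and~\ref{pairs}. Suppose that $a_1\le a_2\le a_3\le a_4$. If $a_1+a_4\le1$, the product is at most $a_1(1-a_1)^3\le27/256<1/8$. Otherwise $a_2+a_3\le1$, so $a_1\le1/2$ and $a_2a_3\le1/4$. The bound and the case of equality follow.
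\end{proof}

This already proves Conjecture~\ref{conj} for $k=4$. To obtain the exact result, we show that nearly extremal families are close to the $\E_j$, and then that the $\E_j^*$ are optimal among such families.

Both steps use a \emph{random loose sunflower} $S_1,\ldots,S_k$. Independently, each point is put in all $k$ sets with probability $\frac{k-2}{2(k-1)}$, and, for each $j$, in $S_j$ alone with probability $\frac1{2(k-1)}$. For $k=3$ this is essentially the random partition used in~\cite{MW1}. Each $S_j$ is uniformly distributed, and any two of the sets are \emph{$\rho$-correlated} with
$$\rho=\frac{k-3}{k-1},$$
meaning that they disagree at each point independently with probability $(1-\rho)/2$. We use three standard facts of Fourier analysis on the cube, in which $S,S'$ are uniform and $\rho$-correlated and $0\le\rho\le1$.
\begin{enumerate}
\item[(F1)] $\Ex\,\phi(S)\phi(S')=\sum_T\rho^{|T|}\hat\phi(T)^2$ for every real function $\phi$; see~\cite{OD}.
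\item[(F2)] (Friedgut, Kalai, Naor~\cite{FKN}.) If $\phi=2\cdot1_{\G}-1$ has $\sum_{|T|=1}\hat\phi(T)^2\ge1-\delta$, then for some point $x$, the family $\G$ differs in density $O(\delta)$ from $\{S:x\in S\}$ or from $\{S:x\notin S\}$.
\item[(F3)] (Hypercontractivity~\cite[Section 10.1]{OD}.) For all families $\X$ and $\Y$, we have $\Pb(S\in\X,\,S'\in\Y)\le(\mu(\X)\mu(\Y))^{1/(1+\rho)}$.
\end{enumerate}

\begin{lemma}\label{stable}
Let $\eta>0$ and let $n$ be sufficiently large. If $\A_1,\ldots,\A_4\subset2^{[n]}$ are sunflower-free and $\prod_j\mu(\A_j)\ge1/8$, then after relabeling the families and the points, $\mu(\A_j\triangle\E_j)\le\eta$ for all $j$.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $n\to\infty$. Pass to a subsequence along which the densities of the families and of their intersections converge. By Corollary~\ref{four} we may assume that $\mu(\A_j)\to1/2$ for $j\le3$ and that $\mu(\A_4)\to1$. Write $\X\approx\Y$ if $\mu(\X\triangle\Y)\to0$.

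As in~\cite{KSSV}, replacing two families by their intersection and union creates no multicolor sunflower. Let $\mu(\A_1\cap\A_2)\to s\le 1/2$, and apply Corollary~\ref{four} to the pairs $\{\A_1\cap\A_2,\A_4\}$ and $\{\A_1\cup\A_2,\A_3\}$. We get $s+1\le1$ or $(1-s)+1/2\le1$, so $s\in\{0,1/2\}$. By symmetry, any two of $\A_1,\A_2,\A_3$ are almost disjoint or almost equal.

They cannot be pairwise almost disjoint, as their densities add up to about $3/2$. Nor can all three be almost equal. In that case $\bigcap_{j=1}^4\A_j$ would have density $1/2-o(1)$, and almost all of its members would have at least $n/3$ points. By averaging it would contain four sets $C\cup\{x\}$ with the same $C$ and distinct $x\notin C$, and these form a multicolor sunflower. So after relabeling there is a family $\G$ with $\A_1\approx\A_2\approx\G$ and $\A_3\approx2^{[n]}\setminus\G$.

Take a random loose sunflower $S_1,\ldots,S_4$, so that $\rho=1/3$, and let $Z$ count the $j$ with $S_j\in\G$. With probability $1-o(1)$, all petals are nonempty and no $S_j$ lies in any of the error sets of the approximations $\A_1\approx\A_2\approx\G$, $\A_3\approx2^{[n]}\setminus\G$, $\A_4\approx2^{[n]}$. If moreover $Z\in\{2,3\}$, then some ordering of the $S_j$ is a multicolor sunflower. Hence
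\begin{equation}\label{Z}
\Pb(Z\in\{2,3\})=o(1).
\end{equation}
Therefore $2-o(1)\le\Ex Z\le1+3\Pb(Z=4)+o(1)$, and so $\Pb(S_1,S_2\in\G)\ge1/3-o(1)$. Put $\phi=2\cdot1_\G-1$ and $W=\sum_{|T|=1}\hat\phi(T)^2$. Since $\hat\phi(\emptyset)=o(1)$, (F1) gives
$$\frac13-o(1)\le\Ex\,\phi(S_1)\phi(S_2)\le\frac W3+\frac{1-W}9+o(1).$$
Thus $W\to1$. By (F2), after relabeling the points, $\G\approx\E_1$ or $\G\approx\E_3$. In the second case $\Pb(Z=3)\to2/3$, contrary to~(\ref{Z}). So $\A_j\approx\E_j$ for all $j$, a contradiction.
\end{proof}

The second step works for any number of families.

\begin{lemma}\label{local}
For every $k\ge3$ there is $\eta>0$ with the following property. If $n\ge k$, the families $\A_1,\ldots,\A_k\subset2^{[n]}$ are sunflower-free, and $\mu(\A_j\triangle\E_j)\le\eta$ for all $j$, then $\prod_j|\A_j|\le\prod_j|\E_j^*|$. Equality holds only if $\A_j=\E_j^*$ for all $j$.
\end{lemma}

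\begin{proof}
Let $\X_j=\A_j\setminus\E_j^*$ and $\Y_j=\E_j\setminus\A_j$, and put $x=\max_j\mu(\X_j)$ and $y=\max_j\mu(\Y_j)$. If $x=0$ there is nothing to prove. So suppose that $x=\mu(\X_i)>0$, where by symmetry $i\in\{1,3\}$.

Take a random loose sunflower $S_1,\ldots,S_k$ on $[n]\setminus\{1\}$. Form $A_1,\ldots,A_k$ by adding the point $1$ to $S_2$ alone if $i=1$, and to every $S_j$ if $i=3$. This is a loose sunflower with $A_j\in\E_j$ for all $j\ne i$, and $\Pb(A_i\in\X_i)=2x$.

Condition on a value of $S_i$ for which $A_i\in\X_i$. By the definition of $\E_i^*$, the set $S_i$ is nonempty, and it misses at least $k-2$ points of $[n]\setminus\{1\}$ if $i=1$ and at least $k-1$ if $i=3$. Each point of $S_i$ lies in the $i$th petal with probability $1/(k-1)$, and each missed point lies in a uniformly random one of the other petals, all independently. When $i=1$, the second petal already contains $1$. So in both cases all petals are nonempty with conditional probability at least $(k-1)^{-k}$. When this happens, $A_j\in\Y_j$ for some $j\ne i$, because the families are sunflower-free. Since $\Pb(A_j\in\Y_j)\le2y$, (F3) yields
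$$2x(k-1)^{-k}\le\sum_{j\ne i}\Pb(A_i\in\X_i,\,A_j\in\Y_j)\le(k-1)(4xy)^{1/(1+\rho)}.$$
Hence $y\ge c\,x^\rho$, where $c>0$ depends only on $k$. As $\rho<1$ and $x\le\eta$, we have $y>6x$ if $\eta$ is small. Finally, $\X_j=\emptyset$ for $j\ge4$ and $1/2\le\mu(\E_j^*)\le1$, so
$$\prod_j\frac{|\A_j|}{|\E_j^*|}\le\prod_j\big(1+2\mu(\X_j)-\mu(\Y_j)\big)\le e^{6x-y}<1.\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem~\ref{exact}.}
Let $k\in\{3,4\}$, and let $\A_1,\ldots,\A_k$ attain $P(n,k)$, so that $\prod_j\mu(\A_j)\ge1/8$. If $k=3$, then $\A_1,\A_2,\A_3,2^{[n]}$ are sunflower-free as well. In either case Lemma~\ref{stable} shows that, for large $n$ and after relabeling, the hypothesis of Lemma~\ref{local} holds. Therefore $\A_j=\E_j^*$ for all $j$.\qed

\subsection{Any number of families}

A function on $2^{[n]}$ is \emph{decreasing} if its value never grows when a point is added, and a \emph{down-set} is a family whose indicator is decreasing. The Harris--Kleitman inequality~\cite{Ha,Kl} states that $\Ex fg\ge\Ex f\,\Ex g$ for decreasing $f$ and $g$.

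Sunflower-free families need not be monotone. To bring this inequality into play, we attach a decreasing function to each family. For $C\subset[n]$ and a uniformly random $X\subset[n]$, define
$$\omega_\A(C)=\Pb(\hbox{some $A\in\A$ satisfies } C\subset A\subset C\cup X).$$

\begin{lemma}\label{dominate}
For every $\A\subset2^{[n]}$ there is a decreasing function $g:2^{[n]}\to[0,1]$ with $\Ex g=\mu(\A)$ and $g\le\omega_\A$.
\end{lemma}

\begin{proof}
For $n=0$ take the indicator of $\A$. For $n\ge1$, let $g^0$ and $g^1$ be the functions that induction provides for $\A^0$ and $\A^1$. For $C\subset[n-1]$ put
$$g(C)=\frac{g^0+\max(g^0,g^1)}2(C),\qquad g(C\cup\{n\})=\frac{g^1+\min(g^0,g^1)}2(C).$$
Both expressions are decreasing in $C$, the first is at least the second, and their sum is $g^0(C)+g^1(C)$. So $g$ is decreasing and has the right average. The bound $g\le\omega_\A$ follows from the identities $\omega_\A(C\cup\{n\})=\omega_{\A^1}(C)$ and $\omega_\A(C)=\frac12\omega_{\A^0}(C)+\frac12\omega_{\A^0\cup\A^1}(C)$.
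\end{proof}

Next we need a correlation inequality. For $b\in[0,1]^k$ and $I\subset[k]$, let
$$p_I=\prod_{j\notin I}(1-2b_j),\qquad s_I=\sum_{j\notin I}b_j\prod_{m\notin I\cup\{j\}}(1-2b_m),\qquad F(b)=p_\emptyset+s_\emptyset.$$
If all $b_j\le1/2$, then $F(b)=\Pb(N=0)+\frac12\Pb(N=1)$, where $N$ is a sum of independent Bernoulli variables with means $2b_j$. The function $F$ is affine in each variable, and for $i\ne j$ we have, omitting braces in subscripts,
\begin{equation}\label{expand}
F=(1-b_i)p_i+(1-2b_i)s_i=(1-b_i-b_j)p_{ij}+(1-2b_i)(1-2b_j)s_{ij}.
\end{equation}
Let $\R$ be the set of $b\in[0,1]^k$ with $F(b)>0$ and $b_i+b_j<1$ for all $i\ne j$. Put $\Omega=F\cdot1_\R$. The proof of the next lemma uses the familiar comparison of associated random variables with independent ones through a supermodular function; see~\cite{CV}.

\begin{lemma}\label{corr}
Let $h_1,\ldots,h_k:2^{[n]}\to[0,1]$ be increasing, and let $\beta_j$ be the average of $h_j$ over a nonempty family $\D_j$. Then
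$$\mu\big(\{C:h_i(C)+h_j(C)<1\hbox{ for all }i\ne j\}\big)\ge\Omega(\beta_1,\ldots,\beta_k)\prod_j\mu(\D_j).$$
\end{lemma}

\begin{proof}
We claim that at every $b\in\R$,
\begin{equation}\label{signs}
\partial_iF<0\qquad\hbox{and}\qquad\partial_i\partial_jF\ge0\quad(i\ne j).
\end{equation}
By~(\ref{expand}), $-\partial_iF=p_i+2s_i$ and $\partial_i\partial_jF=4s_{ij}$. So each inequality is clear unless some coordinate $b_l$, with $l$ different from the indices involved, is at least $1/2$. In that case all other coordinates are below $1/2$. For every $I\ni l$ we then have $p_I>0$ and $s_I/p_I=\sum_{m\notin I}b_m/(1-2b_m)\le s_l/p_l$. Hence $F>0$ and~(\ref{expand}) give
$$(2b_l-1)s_I<(1-b_l)p_I\le p_I/2.$$
It follows that $-\partial_iF=p_{il}-2(2b_l-1)s_{il}>0$ and $s_{ij}=b_lp_{ijl}-(2b_l-1)s_{ijl}\ge0$, proving the claim.

By~(\ref{signs}), $\R$ is closed under decreasing a coordinate, and $0\le\Omega\le F(0)=1$. Moreover, $G_t=-\partial_tF\cdot1_\R$ is nonnegative and decreasing in every coordinate.

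If all sums of two coordinates are at most $1$ and $b_i+b_j=1$, then the remaining coordinates are at most $1/2$, and~(\ref{expand}) gives $F=-(1-2b_j)^2s_{ij}\le0$. So as a function of $b_t\in[0,1]$ alone, $\Omega$ is either identically zero or the positive part of a decreasing affine function, and it vanishes at $b_t=1$. In particular $\Omega$ is convex in $b_t$, and
$$\Omega(b)=\int_0^1 1_{\{b_t\le\tau\}}\,G_t(b_1,\ldots,b_{t-1},\tau,b_{t+1},\ldots,b_k)\,d\tau.$$

Fix $t$, and substitute $b_j=\beta_j$ for $j<t$ and $b_j=h_j(C)$ for $j\ge t$. For each $\tau$, both factors of the integrand are decreasing functions of $C$. By the Harris--Kleitman inequality, the average of $\Omega$ does not increase when $h_t(C)$ is replaced by $h_t(C')$, with $C'$ uniform and independent of $C$. Now discard the nonnegative contribution of $C'\notin\D_t$, and apply Jensen's inequality on $\D_t$. This gives
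$$\Ex\,\Omega(\beta_1,\ldots,\beta_{t-1},h_t,\ldots,h_k)\ge\mu(\D_t)\,\Ex\,\Omega(\beta_1,\ldots,\beta_t,h_{t+1},\ldots,h_k).$$
Taking $t=1,\ldots,k$ in turn, we get $\Ex\,\Omega(h_1,\ldots,h_k)\ge\Omega(\beta)\prod_j\mu(\D_j)$. Since $\Omega\le1_\R$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{general}.}
By Lemma~\ref{reduce}, it suffices to prove that $\prod_j\mu(\A_j)\le e^{-1.9}$ whenever $\A_1,\ldots,\A_k$ are nonempty and strongly free.

Let $\D_j$ consist of all subsets of members of $\A_j$, and let $\D=\bigcap_j\D_j$. Call $C$ \emph{blocked} if there are $i\ne j$ such that no $A_i\in\A_i$ and $A_j\in\A_j$ have $A_i\cap A_j=C$. Let $\Q$ be the down-set of all sets that have no blocked subset. Note that $\Q\subset\D$. We make two observations.
\begin{enumerate}
\item[(a)] Every $C\in\D$ is missing from at least two of the $\A_j$. Otherwise $C$ lies in all of them except possibly $\A_i$, and a superset of $C$ in $\A_i$ forms a loose sunflower with $k-1$ copies of $C$.
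\item[(b)] Every $C\in\Q$ is missing from at least three of the $\A_j$. Otherwise $C$ lies in all of them except possibly $\A_i$ and $\A_j$, where $i\ne j$. As $C$ is not blocked, it equals $A_i\cap A_j$ for some $A_i\in\A_i$ and $A_j\in\A_j$. These two sets form a loose sunflower with $k-2$ copies of $C$.
\end{enumerate}
Put $\A_j'=\A_j\cup\Q\subset\D_j$, and define
$$d=\prod_j\mu(\D_j),\qquad q=\mu(\Q),\qquad \beta_j=1-\frac{\mu(\A_j')}{\mu(\D_j)}.$$
We have $\mu(\A_j)\le\mu(\A_j')e^{-\mu(\Q\setminus\A_j)}$, and $\sum_j\mu(\Q\setminus\A_j)\ge3q$ by (b). Therefore
\begin{equation}\label{obj}
\prod_j\mu(\A_j)\le d\,e^{-3q}\prod_j(1-\beta_j).
\end{equation}
The Harris--Kleitman inequality gives $\mu(\D)\ge d$, so (a) implies
\begin{equation}\label{con1}
\sum_j\beta_j\ge\sum_j\mu(\D_j\setminus\A_j')\ge2\mu(\D\setminus\Q)\ge2(d-q).
\end{equation}

To obtain a second constraint, let $g_j$ be the function given by Lemma~\ref{dominate} for $\A_j'$, and let $h_j=1-g_j$. Outside $\D_j$ we have $g_j\le\omega_{\A_j'}=0$, so the average of $h_j$ over $\D_j$ is $\beta_j$.

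Suppose that $C$ is blocked by the indices $i,j$. No superset of $C$ lies in $\Q$, so $\omega_{\A_l'}(C)=\omega_{\A_l}(C)$ for all $l$. For no $X$ can $\A_i$ have a member between $C$ and $C\cup X$ while $\A_j$ has one between $C$ and $C\cup([n]\setminus X)$. Hence $\omega_{\A_i}(C)+\omega_{\A_j}(C)\le1$, and so $h_i(C)+h_j(C)\ge1$. Since $h_i$ and $h_j$ are increasing, this remains true for all supersets of $C$. Thus $h_i+h_j\ge1$ for some $i\ne j$ at every set outside $\Q$, and Lemma~\ref{corr} gives
\begin{equation}\label{con2}
q\ge d\,\Omega(\beta).
\end{equation}
Lemma~\ref{opt} in the Appendix shows that, subject to~(\ref{con1}) and~(\ref{con2}), the right side of~(\ref{obj}) is at most $e^{-1.9}$.\qed

\section{Concluding remarks}

$\bullet$ For each $k$, Conjecture~\ref{conj} is a finite problem. Let $\pi(m,k)$ be the largest product of the densities of $k$ strongly free families on $m$ points.

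\begin{proposition}
For every fixed $k\ge3$, $P(n,k)=\big(\pi(14k^2,k)+O(n^{-1/2})\big)2^{kn}$.
\end{proposition}

\begin{proof}
Adding a point on which no family depends shows that $\pi(m,k)$ is nondecreasing in $m$, and $\pi(1,k)\ge1/8$. Strongly free families are sunflower-free. So by Lemma~\ref{reduce} it suffices to show that $\pi(m,k)>\pi(m-1,k)$ implies $m\le14k^2$.

Take optimal families on $m$ points, with densities $a_j$. Fix a point, and let $a_j(1+t_j)$ and $a_j(1-t_j)$ be the densities of the sections with and without it. As in Lemma~\ref{pairs}, the sections are strongly free if we give the point to all, none, or exactly one of the families. Hence
$$\prod_j(1+t_j)<1,\qquad\prod_j(1-t_j)<1,\qquad(1+t_i)\prod_{j\ne i}(1-t_j)<1\quad(i\in[k]).$$
We claim that $v=\sum_jt_j^2\ge1/(2k^2)$. We may assume that all $|t_j|\le1/2$. Then $\ln(1\pm t_j)\ge\pm t_j-t_j^2$, so $\sigma=\sum_jt_j$ satisfies $|\sigma|<v$ and $2t_i<\sigma+v$. Thus every $t_i<v$, and the absolute values of the negative $t_i$ add up to at most $kv$. This gives $0<v\le kv^2+k^2v^2$, and the claim follows.

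By Bessel's inequality, the sum of $v$ over all $m$ points is at most $\sum_j(1/a_j-1)\le\prod_ja_j^{-1}-1\le7$. Therefore $m\le14k^2$.
\end{proof}

$\bullet$ Lemma~\ref{pairs} does not extend to three pairs. Take one copy of $\{S:1\notin S\}$, two copies of $\{S:1\in S\hbox{ or }2\notin S\}$, and three copies of $\{S:S\cap\{1,2\}\ne\emptyset\}$. The core of a loose sunflower would avoid $1$. If it contained $2$, then two petals would contain $1$. If it did not, then three petals would meet $\{1,2\}$. So these six families are strongly free, although any two of their densities add up to more than $1$. The product of the densities is $243/2048>0.118$, so for $k\ge6$ a proof of Conjecture~\ref{conj} has little room to spare even far from the families $\E_j$.

\medskip
$\bullet$ Lemma~\ref{local} shows that $\E_1^*,\ldots,\E_k^*$ are locally optimal for every $k$. It is natural to ask whether $P(n,k)=\prod_j|\E_j^*|$ for every fixed $k$ and large $n$. This would follow from the analogue of Lemma~\ref{stable} for $k$ families.

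\appendix
\section{The Numerical Inequality for Theorem~\ref{general}}

\begin{lemma}\label{opt}
Let $d>0$, $\beta\in[0,1)^k$ and $M=\sum_j\beta_j$. If $q\ge d\,\Omega(\beta)$ and $q\ge d-M/2$, then
$$\Theta:=-\ln d-\sum_j\ln(1-\beta_j)+3q\ge1.9.$$
\end{lemma}

\begin{proof}
Let $r(x)=-\ln(1-x)-x$ and $R(b)=\sum_jr(b_j)$, so that $\Theta=-\ln d+M+R(\beta)+3q$. Note that $q\ge0$, and that $ad-\ln d\ge1+\ln a$ for every $a>0$.

\paragraph{Case 1. $R(\beta)\ge0.207$.} Since $3q\ge2q\ge2d-M$, we have $\Theta\ge1+\ln2+0.207>1.9$.

\paragraph{Case 2. $R(\beta)<0.207$.} Consider the compact set
$$K=\Big\{(b,\lambda)\in[0,1)^k\times[0,\infty):\ R(b)\le0.207,\ \lambda+\sum_jb_j=M\Big\},$$
which contains $(\beta,0)$, and define $\Phi(b,\lambda)=e^{-2\lambda}(F(b)+\lambda p_\emptyset)$.

Given a point of $K$, order its coordinates so that $b_1\ge b_2\ge\cdots$. Since $r(0.52)>0.207$ and $2r(0.39)>0.207$, we have $b_1<0.52$ and $b_2<0.39$. Let $N$ be the sum of a Poisson variable with mean $2\lambda$ and Bernoulli variables with means $2b_2,\ldots,2b_k$, all independent, and let $\nu_i=\Pb(N=i)$. By~(\ref{expand}),
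\begin{equation}\label{Phi}
\Phi=(1-b_1)\nu_0+\tfrac12(1-2b_1)\nu_1.
\end{equation}
In particular $\Phi\ge-0.02$ on $K$, so $H=\ln(1.4+1.6\Phi)+R(b)$ is well defined there.

Any two of the $\beta_j$ add up to less than $1$, so $\Omega(\beta)\ge F(\beta)$. Hence $3q\ge1.6\,dF(\beta)+1.4(d-M/2)$, and it follows that
\begin{equation}\label{theta}
\Theta\ge1+H(\beta,0)+0.3M.
\end{equation}

We claim that $H$ attains its minimum on $K$ at $b=0$. Suppose that a minimizer has $b_1>0$. Decrease $b_1$ and increase $\lambda$ at unit speed; this keeps us in $K$. From~(\ref{Phi}), $\partial_\lambda\nu_0=-2\nu_0$ and $\partial_\lambda\nu_1=2\nu_0-2\nu_1$, we see that $\Phi$ changes at rate $2b_1\nu_1$. So $H$ changes at rate
$$\frac{2b_1\nu_1}{7/8+\Phi}-\frac{b_1}{1-b_1}.$$
By~(\ref{Phi}), this rate is negative provided that $(3/2-b_1)\nu_1<7/8$.

Let $\kappa=\max(1/2,2b_2)$. Then $\nu_1\le\kappa$. Indeed, a Poisson variable equals $1$ with probability at most $1/e$. Adding an independent Bernoulli variable with mean $p\le\kappa$ changes a probability $\nu\le\kappa$ of the value $1$ to at most $(1-p)\nu+p(1-\nu)$, which is again at most $\kappa$. Consequently
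$$(3/2-b_1)\nu_1\le\max\{3/4,\ 2b_2(3/2-b_2)\}\le0.78\cdot1.11<7/8.$$
This contradicts minimality and proves the claim.

Since $\Phi(0,M)=(1+M)e^{-2M}$, the claim and~(\ref{theta}) give $\Theta\ge1+\ln u(M)$, where
$$u(M)=1.4\,e^{0.3M}+1.6(1+M)e^{-1.7M}.$$
The first term is increasing and the second is decreasing on $[0,\infty)$. So $u\ge1.4+1.92e^{-0.34}>2.7$ on $[0,0.2]$, and $u\ge1.4e^{0.6}>2.5$ on $[2,\infty)$. On $[0.2,2]$ the function $u$ is convex, because
$$u''(M)=0.126\,e^{0.3M}+1.6(2.89M-0.51)e^{-1.7M}.$$
As $u(1.16)>2.463$ and $|u'(1.16)|<0.001$, the tangent line at $1.16$ shows that $u>2.46$ on this interval. Thus $u>2.46>e^{0.9}$ everywhere, and $\Theta>1.9$.
\end{proof}

\end{document}
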